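# A short proof of the Chazottes–Collet Poisson approximation for visits to balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chazottes and Collet studied systems modelled by a Young tower with exponential tail and one-dimensional unstable manifolds. They proved that the number of visits to a ball of radius $r$ is Poisson up to an error $O(r^a)$, for all centres outside a set of measure $O(r^b)$. We reprove this with four short lemmas, by bounding the average of the error over the centre. The only outside inputs are Young's basic theorems on towers and the classical bound for the Stein–Chen equation. The proof works in any unstable dimension, and its constants do not depend on the observation time.

## 1. The theorem

Let $T$ be a $C^2$ diffeomorphism of a compact Riemannian manifold $M$ of dimension $D$. Assume that $T$ is modelled by a Young tower whose return time has an exponential tail, and let $\mu$ be its SRB measure. Section 2 recalls this setting. Put

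$$
Z_{r,x}(t)=\sum_{j=0}^{\lfloor t/\mu(B_r(x))\rfloor}\mathbf 1_{B_r(x)}\circ T^j,
\qquad
\operatorname{err}_r(x)=\sup_{t>0}\,d_{TV}\big(Z_{r,x}(t),\operatorname{Poi}(t)\big).
$$

Here $Z_{r,x}(t)$ is a random variable on $(M,\mu)$, and $d_{TV}(P,Q)=\sup_E|P(E)-Q(E)|$. The supremum over $t$ can be taken over the rationals, so $\operatorname{err}_r$ is measurable. We set $\operatorname{err}_r=1$ on the null set where $\mu(B_r(x))=0$.

**Theorem.** *There are $C,a>0$ such that, for every $r\in(0,1)$,*

$$\int \operatorname{err}_r\,d\mu\le Cr^{2a}.\tag{1}$$

*Hence, by Markov's inequality, the set $\mathcal M_r=\{\operatorname{err}_r>r^a\}$ satisfies $\mu(\mathcal M_r)\le Cr^a$. For every $x\notin\mathcal M_r$, every $t>0$ and every integer $k\ge0$,*

$$
\Big|\mu\{Z_{r,x}(t)=k\}-e^{-t}\frac{t^k}{k!}\Big|\le d_{TV}\big(Z_{r,x}(t),\operatorname{Poi}(t)\big)\le r^a .
$$

This contains the Main Theorem of Chazottes and Collet [CC] and its total variation form, their Theorem 3.1.

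### Previous work

The proof in [CC] bounds the error ball by ball. It treats several ranges of return times separately, using stopping-time partitions and distortion estimates on unstable curves. It removes a series of exceptional sets with three Besicovitch-type lemmas, and it uses a modified form of Young's proof of decay of correlations.

Later papers cover more systems, but change the hypotheses or the conclusion.

- Pène and Saussol [PS] give a much shorter argument that allows polynomial tails. They assume a bound on the measure of spherical shells and obtain no rate.
- Haydn and Wasilewska [HW] obtain logarithmic rates for polynomial tails, under regularity assumptions on $\mu$.
- Bunimovich and Su [BS] obtain polynomial rates for the whole point process, in any unstable dimension. They assume a first-return tower or an auxiliary induced system, and their constants depend on $x$ and $t$.
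- Dolgopyat, Fayad and Liu [DFL] and Auer [A] derive Poisson limits from mixing of all orders, for sufficiently regular measures.

### What is new

The proof below rests on three simplifications.

1. **We average over the centre.** The relations "$y$ lies in a ball around $x$" and "$y$ lies in a shell around $x$" are symmetric in $x$ and $y$. Fubini's theorem and one grid then replace the Besicovitch lemmas. The symmetry also means that shells need only be estimated on the low levels of the tower, where unstable disks are nearly flat at scale $r$.
2. **One recurrence estimate covers all short returns.** It follows from mixing, with no analysis of unstable curves.
3. **The Poisson bound does not involve the number of summands.** This gives uniformity in $t$. That uniformity is stated in [CC], but the proof there fixes $t$ and its error terms grow with $t$.

We need neither one-dimensional unstable manifolds nor an aperiodic tower.

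Several ideas are borrowed. Approximation by tower cylinders is due to Young [Y1] and was used for this problem in [PS]. The square-root bound for a curve crossing a shell appears in [CC]. Deducing slow recurrence from mixing follows [S, DFL], and iterating very short returns follows [Co, CC]. The Stein–Chen method [Ch] was applied to return times in [DGS, HP]. Apart from the inputs stated in Sections 2 and 5, no result of these papers is assumed.

## 2. The tower

The constants $C,\kappa>0$ and $\theta\in(0,1)$ depend only on the system and may change from line to line.

The setting is that of [CC, §3]: Young's axioms (P1)–(P5) together with an exponential tail. We list what we use.

There are families of unstable disks $\gamma^u$ and stable disks $\gamma^s$, and each $\gamma^u$ meets each $\gamma^s$ in exactly one point. The intersection points form a set $\Lambda$. Up to a null set, $\Lambda$ is the disjoint union of sets $\Lambda_i$, each a union of slices $\gamma^s\cap\Lambda$. The return time $R$ equals $R_i$ on $\Lambda_i$, and the return map $f=T^R:\Lambda\to\Lambda$ sends stable slices into stable slices. Hence each *cylinder*

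$$[i_0\dots i_{k-1}]=\bigcap_{j<k}f^{-j}\Lambda_{i_j}$$

is a union of stable slices.

**(H1) Contraction** (axioms (P3) and (P4)(a)). If $z\in\gamma^s(y)$, then $d(T^ny,T^nz)\le C\theta^n$ for $n\ge0$. If $z\in\gamma^u(y)$ and $y,z\in[i_0\dots i_{k-1}]$, then

$$d(T^ny,T^nz)\le C\theta^{s-n}\qquad\text{for } 0\le n<s:=R_{i_0}+\dots+R_{i_{k-1}}.$$

**(H2) The measure.** By [Y1, §2], $f$ preserves a probability $m$ whose conditional measures on the disks $\gamma^u$ have uniformly bounded densities. The tail hypothesis is $m(R>n)\le C\theta^n$.

The tower is $\Delta=\{(y,l):y\in\Lambda,\ 0\le l<R(y)\}$. The tower map $F$ raises the level $l$ by one, and sends $(y,R(y)-1)$ to $(fy,0)$. It preserves the probability $\nu$ proportional to $m\times\text{counting}$. With $\pi(y,l)=T^ly$, we have $\pi F=T\pi$ and

$$\mu=\pi_*\nu=\frac1{\int R\,dm}\sum_{l\ge0}T^l_*\big(m|_{\{R>l\}}\big).\tag{2}$$

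**(H3) Young's mixing theorem** ([Y1, §3], [Y2, Theorems 1–3]; see [KKM] for explicit constants). Bars denote the quotient by stable disks. Let $q=\gcd\{R_i\}$, and let $\bar\nu_0$ be $\bar\nu$ conditioned on the levels divisible by $q$. For a function $g$ on $\bar\Lambda$, let $\|g\|$ be the least $H$ such that $|g|\le H$ and $g$ varies by at most $H\beta^k$ on each cylinder of length $k$. For a suitable $\beta\in(0,1)$:

- (i) If $I$ is a cylinder of length $k$, then $\bar f^k_*\big(\bar m(\cdot\mid I)\big)=g\bar m$ with $\|g\|\le C$.
- (ii) Every probability $g\bar m$ on level $0$ satisfies $d_{TV}\big(\bar F^{qs}_*(g\bar m),\bar\nu_0\big)\le C\|g\|\theta^s$ for $s\ge0$.

Part (i) is bounded distortion. Part (ii) is usually stated for $q=1$. In general, apply that case to $\bar F^q$ on the levels divisible by $q$, which is a tower with return time $R/q$.

**Conventions.** In [CC] the disks are "uniformly embedded regular disks" of a $C^2$ map. We take this in the $C^2$ sense: each $\gamma^u$ is the image of a Euclidean unit ball under an embedding $\varphi$, with $\|D\varphi\|$, $\|(D\varphi)^{-1}\|$ and $\|D^2\varphi\|$ bounded by a constant $K\ge1$. The differentiability class is not spelled out in [CC], but the proof of their Lemma 4.2 rests on this same curvature bound.

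Compactness of $M$ can be replaced by compactness of $\operatorname{supp}\mu$, as for the Hénon map. One takes all geometric constants on a compact neighbourhood of the support, and in Lemma 2 ignores the short arcs that miss the support.

### The symbolic process

Let $(\omega_j)_{j\in\mathbb Z}$ be a stationary sequence with $\omega_j\sim\nu$ and $\omega_{j+1}=F\omega_j$. Put $y_j=\pi\omega_j$, so that $y_j\sim\mu$ and $y_{j+1}=Ty_j$. Define the symbol $\xi_j$ to be $(i,l)$ when $\omega_j\in\Lambda_i\times\{l\}$.

The level increases by $1$ modulo $q$ at each step, so its residue is uniformly distributed. Let $\mathbb P$ be the law of the process conditioned on any one of the $q$ residues at time $0$. (If $q=1$, there is no conditioning.) The stationary law is the average of these $q$ laws. For every Borel set $E$ and every $j$,

$$\mathbb P(y_j\in E)\le q\mu(E),\qquad \sum_{i=j}^{j+q-1}\mathbb P(y_i\in E)=q\mu(E).\tag{3}$$

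**Lemma 1.**

*(a) For $j\in\mathbb Z$ and $k\ge0$, there is a point $y_j^k\in M$, depending only on $\xi_{j-k},\dots,\xi_{j+k}$, such that $d(y_j,y_j^k)\le C\theta^k$ almost surely.*

*(b) For $j\in\mathbb Z$ and $n\ge1$, the joint $\mathbb P$-law of $\xi_{\le j}$ and $\xi_{\ge j+n}$ is within $C\theta^n$, in total variation, of the product of its marginals.*

*Proof.* (a) Suppose $(y,l)$ and $(y',l)$ have the same symbols at times $0,\dots,2k$. Then $y$ and $y'$ lie in a common cylinder with total return time $s>l+2k$. The point $z=\gamma^u(y)\cap\gamma^s(y')$ lies in that cylinder too. Applying (H1) to $y,z$ and to $z,y'$ gives $d(T^{l+k}y,T^{l+k}y')\le C\theta^k$. So we fix one representative $(y',l)$ for each string of $2k+1$ symbols, and take $T^{l+k}y'$ as the approximating point.

(b) Condition on a finite string $w=(\xi_{j'},\dots,\xi_j)$. It determines the cylinder $I=[i_0\dots i_{k-1}]$ of successive columns visited. It also determines the time $h\ge1$ from $j$ to the next visit to level $0$. Given $w$, we have $\omega_{j+h}=(f^ky,0)$ with $y\sim m(\cdot\mid I)$.

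By (H3), the conditional law of $\xi_{\ge j+h+qs}$ is within $C\theta^s$ of the law of a symbol sequence started from $\bar\nu_0$. The latter is the $\mathbb P$-law of $\xi_{\ge j+h+qs}$.

When $h\le n/2$, take $s=\lfloor n/(2q)\rfloor$, so that $h+qs\le n$. The remaining strings have total probability at most $q\int_{\{R>n/2\}}R\,dm\le C\theta^n$. Average over $w$ and let $j'\to-\infty$. ∎

## 3. Shells

Write $S_r(x,\delta)=\{y:|d(x,y)-r|\le\delta\}$.

**Lemma 2.** *For all small $r$ there is a measure $\mu_r\le\mu$ such that $(\mu-\mu_r)(M)\le Cr^\kappa$ and*

$$\mu_r(S_r(x,\delta))\le r^{-2}\sqrt\delta\qquad\text{for all }x\in M,\ \delta>0.$$

*Proof.* Fix $A\ge2$ bounding $\|DT\|$, $\|DT^{-1}\|$ and $\|D^2T\|$. Let $\mu_r$ be the part of the sum (2) with

$$l\le L:=\frac{\log(1/r)}{10\log A}.$$

The omitted mass is at most $C\theta^L\le Cr^\kappa$. The shell bound is trivial for $\delta>r$, so assume $\delta\le r$ and write $S=S_r(x,\delta)$.

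Slice the unit ball that parametrizes each $\gamma^u$ into parallel segments. By (H2) and Fubini's theorem,

$$m(T^{-l}S)\le C\sup_c\operatorname{Leb}\{s:T^lc(s)\in S\}.$$

Here $c$ ranges over curves defined on an interval of length at most $2$, with $K^{-1}\le|c'|\le K$ and covariant acceleration $|c''|\le K$.

Put $\sigma=T^l\circ c$, where $l\le L$. By the chain rule and induction on $l$,

$$|\sigma'|,\ \ |\sigma'|^{-1},\ \ |\sigma''|\ \le\ K^2A^{2l}\ \le\ r^{-1/4}$$

for small $r$. Cut the domain of $\sigma$ into at most $3r^{-5/4}$ intervals $J$ of length at most $r^{5/4}$. Each arc $\sigma(J)$ has length at most $r$. If it meets $S$, it therefore stays within distance $3r$ of $x$.

In that region $d(x,\cdot)^2$ is smooth, its gradient has norm at most $6r$, and its Hessian dominates the metric. (At $x$ the Hessian is twice the metric.) So $h(s)=d(x,\sigma(s))^2$ satisfies, on $J$,

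$$h''\ge|\sigma'|^2-6r|\sigma''|\ge r^{1/2}-6r^{3/4}\ge r.$$

It follows that $|h'|\le r\sqrt\delta$ only on a subinterval of length at most $2\sqrt\delta$. On each of the at most two remaining subintervals, $h$ is monotone with $|h'|\ge r\sqrt\delta$. The condition $\sigma(s)\in S$ confines $h(s)$ to an interval of length $4r\delta$. Hence

$$\operatorname{Leb}\{s\in J:\sigma(s)\in S\}\le 2\sqrt\delta+2\cdot4\sqrt\delta.$$

Summing over $J$ and $l$ gives $\mu_r(S)\le C(L+1)r^{-5/4}\sqrt\delta\le r^{-2}\sqrt\delta$ for small $r$. ∎

We draw two consequences. First, $y\in S_r(x,\delta)$ if and only if $x\in S_r(y,\delta)$. So the lemma controls the *full* measure $\mu$ of a shell, on average over its centre:

$$\int\mu(S_r(x,\delta))\,d\mu_r(x)=\int\mu_r(S_r(y,\delta))\,d\mu(y)\le r^{-2}\sqrt\delta.\tag{4}$$

Second, the closed ball $\bar B_{r^6}(z)$ lies in $S_r(x,r^6)$ for any $x$ at distance $r$ from $z$. Its $\mu$-measure is therefore at most $r+Cr^\kappa$. Thus

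$$\mu(\bar B_\rho(z))\le C\rho^\kappa\qquad\text{for all }z\in M,\ \rho>0.\tag{5}$$

## 4. Short returns

**Lemma 3.** *Let $E_n(\rho)=\{y:d(y,T^ny)\le\rho\}$. Then $\mu(E_n(\rho))\le C\rho^\kappa$ for all $n\ge1$ and $\rho\in(0,1)$.*

*Proof.* Let $k=\lfloor n/3\rfloor$. If $d(y_0,y_n)\le\rho$, then $d(y_0^k,y_n^k)\le\rho+C\theta^k$. The points $y_0^k$ and $y_n^k$ depend on blocks of symbols at least $n/3$ apart. By Lemma 1(b), we may treat them as independent at a cost $C\theta^{n/3}$. Therefore

$$\mathbb P\big(d(y_0,y_n)\le\rho\big)\le C\theta^{n/3}+\sup_z\mathbb P\big(d(z,y_n^k)\le\rho+C\theta^k\big).$$

Replace $y_n^k$ by $y_n$, enlarging $C$, and apply (3) and (5). Averaging over the $q$ laws $\mathbb P$ gives

$$\mu(E_n(\rho))\le C(\theta^n+\rho^\kappa).\tag{6}$$

This proves the lemma when $n\ge\ell:=\log(1/\rho)/(4\log A)$.

If $n<\ell$, choose a multiple $jn\in[\ell,2\ell)$. For $y\in E_n(\rho)$,

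$$d(y,T^{jn}y)\le\sum_{i<j}A^{in}\rho\le A^{2\ell}\rho=\sqrt\rho.$$

So $E_n(\rho)\subset E_{jn}(\sqrt\rho)$. By (6), this set has measure at most $C(\theta^\ell+\rho^{\kappa/2})$, and $\theta^\ell$ is a positive power of $\rho$. ∎

## 5. A Poisson bound uniform in the number of summands

We use the following classical fact [BHJ, Lemma 1.1.1]. For $\lambda>0$ and $U\subset\mathbb N_0$ there is a function $g:\mathbb N_0\to\mathbb R$ such that, for all $k\ge0$,

$$\lambda g(k)-kg(k-1)=\mathbf 1_U(k)-\operatorname{Poi}(\lambda)(U),\qquad |g(k+1)-g(k)|\le\frac1\lambda.\tag{7}$$

The term $kg(k-1)$ is read as $0$ when $k=0$.

**Lemma 4.** *Let $X_0,\dots,X_{N-1}$ be $\{0,1\}$-valued random variables with sum $W$, and let $\lambda=\mathbb EW>0$. Put $X_j=0$ for all other $j$. Suppose that, for all $i$ and all $n\ge1$,*

$$\mathbb EX_i\le\eta,\qquad \mathbb E[X_iX_{i+n}]\le u_n,\qquad|\operatorname{Cov}(X_i,G)|\le\phi_n,$$

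*the last for every function $G$ of $(X_j)_{|j-i|\ge n}$ with $|G|\le1$. Then, for every integer $p\ge1$,*

$$d_{TV}(W,\operatorname{Poi}(\lambda))\le\frac{2N}{\lambda}\Big(p\eta^2+\sum_{1\le n<p}u_n+\sum_{n\ge p}\phi_n\Big).$$

*Proof.* Put $W_{i,n}=\sum_{|j-i|\ge n}X_j$. Since $Wg(W-1)=\sum_iX_i\,g(W_{i,1})$, equation (7) gives

$$\mathbb P(W\in U)-\operatorname{Poi}(\lambda)(U)=\sum_i\mathbb EX_i\;\mathbb E\big[g(W)-g(W_{i,1})\big]-\sum_i\operatorname{Cov}\big(X_i,g(W_{i,1})\big).$$

The first sum is at most $N\eta^2/\lambda$ in absolute value. For the second, use the finite telescoping sum

$$g(W_{i,1})=g(0)+\sum_{n\ge1}G_{i,n},\qquad G_{i,n}=g(W_{i,n})-g(W_{i,n+1}).$$

Each $G_{i,n}$ is a function of $(X_j)_{|j-i|\ge n}$, and

$$|G_{i,n}|\le (X_{i-n}+X_{i+n})/\lambda\le2/\lambda.$$

Hence $|\operatorname{Cov}(X_i,G_{i,n})|$ is bounded both by $2(u_n+\eta^2)/\lambda$ and by $2\phi_n/\lambda$. Use the first bound for $n<p$ and the second for $n\ge p$, and sum over $i$. ∎

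## 6. Proof of the theorem

Since $\operatorname{err}_r\le1$, it suffices to prove (1) for small $r$. Write $\varepsilon(x)=\mu(B_r(x))$ and $E_n=E_n(2r)$, and put $p=\lceil(\log r)^2\rceil$.

### Step 1: a bound for each centre

Fix $t>0$ and a centre $x$ with $\varepsilon=\varepsilon(x)>0$. Let $B=B_r(x)$, and let $N$ be the least multiple of $q$ exceeding $t/\varepsilon$.

We apply Lemma 4, under $\mathbb P$, to $X_j=\mathbf 1_B(y_j)$ for $0\le j<N$. By (3) and the inclusion $B\cap T^{-n}B\subset B\cap E_n$, we have $\lambda=N\varepsilon$ and may take

$$\eta=q\varepsilon,\qquad u_n=q\,\mu(B\cap E_n).$$

It remains to find $\phi_n$. Let $\delta_k=C\theta^{\lfloor k/4\rfloor}$, with the constants of Lemma 1(a), and let $a_k(x)=\mu(S_r(x,\delta_k))$. In $\operatorname{Cov}(X_i,G)$, replace

$$y_i\ \text{ by }\ y_i^{\lfloor n/4\rfloor},\qquad y_{i\pm k}\ \text{ by }\ y_{i\pm k}^{\lfloor k/4\rfloor}\quad(k\ge n).$$

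Moving a point by at most $\delta$ changes $\mathbf 1_B$ only if the point lies in $S_r(x,\delta)$. By (3), the probability that any indicator changes is at most $3q\sum_{k\ge n}a_k(x)$. The covariance changes by at most a constant times this.

After the replacement, $X_i$ depends only on the symbols within distance $n/4$ of time $i$. The function $G$ depends only on the symbols at times $\le i-3n/4$ and at times $\ge i+3n/4$. These three blocks are separated by gaps of at least $n/2$.

By Lemma 1(b), used twice, the joint law of the three blocks is within $C\theta^{n/2}$ of the product law. Under the product law the covariance vanishes. So we may take

$$\phi_n=C\theta^n+C\sum_{k\ge n}a_k(x).$$

The bound in Lemma 4 is the same for each of the $q$ laws $\mathbb P$, so it also holds for their average, the stationary law. Passing from $W$ to $Z_{r,x}(t)$ removes fewer than $q$ summands, which costs at most $q\varepsilon$. Also $d_{TV}(\operatorname{Poi}(\lambda),\operatorname{Poi}(t))\le\lambda-t\le q\varepsilon$.

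Since $N/\lambda=1/\varepsilon$, the resulting bound does not depend on $t$:

$$
\operatorname{err}_r(x)\le C\bigg[p\,\varepsilon(x)+\sum_{1\le n<p}\frac{\mu(B_r(x)\cap E_n)}{\varepsilon(x)}+\frac{\theta^p+\sum_{k\ge p}k\,a_k(x)}{\varepsilon(x)}\bigg].\tag{8}
$$

### Step 2: averaging over the centre

Partition $M$ into at most $Cr^{-D}$ cells of diameter less than $r$, such that every $r$-ball meets at most $C$ cells. The Voronoi cells of a maximal $r/3$-separated set will do.

On a cell $Q$ we have $\varepsilon(x)\ge\mu(Q)$, so $\int_Q\varepsilon^{-1}d\mu\le1$. Consequently

$$\int_M\frac{d\mu}{\varepsilon}\le Cr^{-D},\qquad\int_{B_r(y)}\frac{d\mu}{\varepsilon}\le C\quad\text{for all }y.\tag{9}$$

By the first bound and Markov's inequality, the set $V=\{\varepsilon\ge r^{D+1}\}$ satisfies $\mu(M\setminus V)\le Cr$. Using $\operatorname{err}_r\le1$ and Lemma 2, we get

$$\int\operatorname{err}_r\,d\mu\le Cr+Cr^\kappa+\int_V\operatorname{err}_r\,d\mu_r.$$

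We now integrate the three terms of (8) over $V$ with respect to $\mu_r\le\mu$.

The first term contributes at most $Cp\,r^\kappa$, by (5).

For the second term, Fubini's theorem, (9) and Lemma 3 give

$$\int\frac{\mu(B_r(x)\cap E_n)}{\varepsilon(x)}\,d\mu(x)=\int_{E_n}\int_{B_r(y)}\frac{d\mu(x)}{\varepsilon(x)}\,d\mu(y)\le C\mu(E_n)\le Cr^\kappa.$$

So this term also contributes at most $Cp\,r^\kappa$.

By (4), the third term contributes at most

$$Cr^{-D-1}\Big(\theta^p+r^{-2}\sum_{k\ge p}k\sqrt{\delta_k}\Big)\le Cr^{-D-3}\theta^p,$$

after increasing $\theta<1$.

Since $p=\lceil(\log r)^2\rceil$, the factor $\theta^p$ tends to zero faster than any power of $r$. Also $p\,r^\kappa\le Cr^{\kappa/2}$. This proves (1), and with it the theorem. ∎
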